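\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\tR}{\tilde R}

\title{The Dirichlet Casimir effect for $\phi^4$ theory in (3+1) dimensions:\\ The three-loop correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the order $\lambda^2$ (three-loop) Casimir energy of an $N$-component scalar field with $\phi^4$ interaction between two parallel Dirichlet plates. For arbitrary mass the result is a convergent radial integral of explicit functions, and for zero mass we evaluate it in closed form. At the Wilson--Fisher fixed point it gives the $\ep^2$ term of the critical Casimir amplitude for two ordinary surfaces, one order beyond the results of Symanzik and of Krech and Dietrich. The counterterms of the theory without plates are sufficient to make the force finite. We also show that the position dependent counterterms proposed at first order, when continued minimally to second order, leave a divergent force.
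\end{abstract}

\section{Introduction}

The force between two plates predicted by Casimir in 1948 \cite{Casimir} is a one-loop effect, and for a free scalar field it is known for every mass and dimension \cite{AW}. The influence of a $\phi^4$ interaction was taken up by Ford, Kay and Toms \cite{FKT}. For a massless field between Dirichlet plates at distance $a$, the first-order (two-loop) energy per unit area is $+\lambda/18432a^3$ \cite{Symanzik,KD}. Barone, Cavalcanti and Farina obtained the corresponding term for a massive field \cite{BCF}. Moazzemi, Namdar and Gousheh \cite{MNG} reconsidered the same order with a mass counterterm that depends on position, and found the opposite sign in the massless case. Their prescription has since been applied, again at first order, in other dimensions and geometries \cite{GMV}.

The same diagrams determine the critical Casimir amplitude of a film in $4-\ep$ dimensions. For two Dirichlet (ordinary) surfaces it was found to order $\ep$ in \cite{Symanzik,KD}. Later work treated Robin conditions at two loops \cite{DS} and recovered the slab amplitudes from a wedge \cite{DKPW}. Terms of order $\lambda^{3/2}$ or $\ep^{3/2}$ were found for boundary conditions that admit a zero mode \cite{AC,DGS}; Dirichlet plates have no such mode. To our knowledge, the next Dirichlet term, of order $\lambda^2$ or $\ep^2$, has not been computed.

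Three loops have been reached for a periodic direction, that is, at finite temperature. The thermal ``basketball'' diagram was evaluated numerically in \cite{FST}, analytically by Arnold and Zhai \cite{AZ}, and with a mass in \cite{ABS}. We borrow from \cite{AZ} the idea of working in position space in the noncompact directions. Plates add two difficulties. The normal momentum is not conserved, and the tadpole grows like $1/z^2$ at a distance $z$ from a plate, so the short-distance singularities must be controlled up to the boundary.

In this paper we carry out the three-loop Dirichlet calculation for all $N$ and all masses. The main results are eq.~(\ref{massive}) for the massive field, eq.~(\ref{massless}) for the massless field, and eq.~(\ref{amp}) for the critical amplitude.

Section 2 sets up the notation and recalls the first two orders. Section 3 states the renormalization conditions and derives the second-order correction. Section 4 examines the position dependent counterterms, and Section 5 gives our conclusions. The short-distance estimates are proved in the Appendix.

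\section{The First Two Terms of the Casimir Effect}

The Euclidean Lagrangian density is
\begin{equation}
{\cal L}=\frac12(\partial\phi)^2+\frac12m_0^2\phi^2+\frac{\lambda_0}{4!}(\phi^2)^2,\qquad \phi=(\phi_1,\dots,\phi_N),
\end{equation}
with $\phi=0$ at $z=0$ and $z=a$. We work in $d=3-\ep$ space dimensions, $0\le\ep\le\frac12$. Counting time, there are $d$ directions parallel to the plates, and $r$ denotes distance along them.

At large $a$ the energy per unit area has the form $c_1a+c_0$, a bulk term plus the self-energies of the plates. The Casimir energy $\E$ per unit area is what remains when these are removed. They are the terms that cancel in the box subtraction used in \cite{MNG}.

Let $\Delta(r,u)$ be the propagator of mass $m$ without plates, at normal separation $u$. It depends only on $x=(r^2+u^2)^{1/2}$, and equals $mK_1(mx)/4\pi^2x$ for $d=3$. Its massless form is
\begin{equation}
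\Delta_0=c_\ep\,x^{-2+\ep},\qquad c_\ep=\frac{\Gamma(1-\ep/2)}{4\pi^{2-\ep/2}} .
\end{equation}
We introduce the image sums
\begin{equation}
R(r,u)=\sum_{j\ne0}\Delta(r,u+2aj),\qquad P=\Delta+R,\qquad R_0=R(0,0),\qquad \tR=R-R_0 .
\end{equation}
The Dirichlet propagator, and its coincidence limit with the bulk value $\Delta(0)$ removed, are
\begin{equation}\label{G}
G=P(r,z-z')-P(r,z+z'),\qquad g(z)=R_0-P(0,2z).
\end{equation}
For a single plate they become $G_h=\Delta(r,z-z')-\Delta(r,z+z')$ and $g_h(z)=-\Delta(0,2z)$. We shall also use the moments
\begin{equation}
p_k(r)=\int_{-a}^{a}du\,P^k,\qquad h_k(r)=\int_{-\infty}^{\infty}du\,\Delta^k,\qquad \delta_k=p_k-h_k .
\end{equation}
Note that $p_1=h_1$.

For $d=3$ the leading term is \cite{AW}
\begin{equation}
\E^{(0)}=-\frac{Nm^2}{8\pi^2a}\sum_{j\ge1}\frac{K_2(2amj)}{j^2}.
\end{equation}
At first order the usual mass counterterm cancels $\Delta(0)$ and leaves $\frac{\lambda_0}{24}N(N+2)\int g^2dz$, up to a bulk term. Removing the two single-plate integrals gives
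\begin{equation}\label{T}
\E^{(1)}=\frac{\lambda_0N(N+2)}{24}\,T,\qquad
T=2\int_0^{a/2}(g^2-g_h^2)\,dz-2\int_{a/2}^\infty g_h^2\,dz .
\end{equation}
Since $g(z)=-(\Delta+\tR)(0,2z)$, we have $T=t(0)$, where
\begin{equation}\label{t}
t(r)=\int_0^a(2\Delta\tR+\tR^2)\,du-\int_a^\infty\Delta^2du=aR_0^2-R_0h_1+\tfrac12\delta_2 .
\end{equation}
For $d=3$,
\begin{equation}\label{Pmodes}
P(r,u)=\frac1{2a}\sum_{n\in\mathbb Z}e^{i\pi nu/a}\,\frac{e^{-\omega_nr}}{4\pi r},\qquad \omega_n=\sqrt{m^2+\pi^2n^2/a^2}.
\end{equation}
Hence $h_1=e^{-mr}/4\pi r$, and Parseval's identity gives $\delta_2=R(2r,0)/2\pi r$. Letting $r\to0$ in eq.~(\ref{t}) we find
\begin{equation}\label{T3}
T=aR_0^2+\frac{mR_0}{4\pi},\qquad R_0=\frac{m}{4\pi^2a}\sum_{j\ge1}\frac{K_1(2amj)}{j}.
\end{equation}
This is the result of \cite{BCF}. For $m=0$ it reduces to $R_0=1/48a^2$ and $T=1/2304a^3$.

\section{Second-Order Radiative Correction}

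\subsection{Renormalization Conditions}

We fix both parameters in the theory without plates. The coupling $\lambda=\lambda(\mu)$ is defined in the $\overline{\rm MS}$ scheme,
\begin{equation}\label{lam}
\lambda_0=\tmu^{\ep}\Big[\lambda+\frac{(N+8)\lambda^2}{48\pi^2\ep}+O(\lambda^3)\Big],\qquad \tmu^2=\frac{e^\gamma\mu^2}{4\pi},
\end{equation}
where $\gamma$ is Euler's constant. The mass $m$ is the pole mass, so that
\begin{equation}\label{mass}
m_0^2=m^2-\frac{N+2}{6}\lambda_0\Delta(0)+\frac{N+2}{18}\lambda_0^2\int d^dr\,\sigma(r)+O(\lambda_0^3),\qquad
\sigma=\int_{-\infty}^\infty du\,\Delta^3\psi .
\end{equation}
Here $\psi(x)$ is the angular average of an on-shell plane wave. It is the regular radial solution of $(\partial^2-m^2)\psi=0$ with $\psi(0)=1$, and equals $2I_1(mx)/mx$ for $d=3$. A rescaling of the field does not change the Casimir energy, so we do not introduce one.

Three terms of order $\lambda_0^2$ remain once the bulk tadpoles have cancelled. The first is the chain of three loops, which is the second-order response to the potential $\lambda_0(N+2)g/6$. The second is the basketball, in which four lines join two vertices. Their integrands at fixed $r$ are
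\begin{equation}
F_C(r)=\int_0^a\!\!\int_0^a dz\,dz'\,g(z)\,G^2\,g(z'),\qquad F_B(r)=\int_0^a\!\!\int_0^a dz\,dz'\,G^4 .
\end{equation}
The third is the last term of eq.~(\ref{mass}) multiplied by $\frac N2\int G(x,x)\,dz$. This $z$ integral equals $aR_0$, up to bulk and single-plate terms.

The basketball simplifies as follows. The function $G^4$ is even and $2a$-periodic in each of $z$ and $z'$, so $F_B$ is $a^2$ times its average over a torus. The map $(z,z')\mapsto(u,v)=(z-z',z+z')$ preserves the uniform measure on that torus. Expanding $[P(r,u)-P(r,v)]^4$ therefore gives
\begin{equation}\label{FB}
F_B=ap_4-2p_1p_3+\tfrac32p_2^2 .
\end{equation}
Its bulk and single-plate parts are obtained by replacing $p_k$ with $h_k$.

Including the $O(N)$ symmetry factors, the three terms add up to
\begin{equation}\label{bare}
-\frac{\lambda_0^2N(N+2)}{144}\int d^dr\,\big[(N+2)\Phi_C+\Phi_B\big],
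\end{equation}
where
\begin{align}
\Phi_C&=F_C-2\int_0^\infty\!\!\int_0^\infty dz\,dz'\,g_h(z)\,G_h^2\,g_h(z'),\label{PhiC}\\
\Phi_B&=a\delta_4-2h_1\delta_3+3h_2\delta_2+\tfrac32\delta_2^2-4aR_0\sigma .\label{PhiB}
\end{align}
For $N=1$ the prefactors are the familiar $1/16$ and $1/48$. All subtractions are made under the $r$ integral. As we show next, the integral then converges absolutely for $\ep>0$, where the theory is super-renormalizable.

\subsection{The Massive Case}

The function $R-R_0\psi$ is smooth and even near the origin, vanishes there, and solves the free field equation. Its quadratic Taylor term is therefore harmonic:
\begin{equation}\label{Rexp}
R=R_0\psi+\kappa\,(u^2-r^2/d)+O(x^4).
\end{equation}
For $d=3$, two $u$ derivatives and the identity $\Delta''(x)-m^2\Delta/4=3m^3K_3(mx)/16\pi^2x$ give
\begin{equation}\label{kappa}
\kappa=\frac{3m^3}{32\pi^2a}\sum_{j\ge1}\frac{K_3(2amj)}{j}.
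\end{equation}

In the Appendix we prove that, as $r\to0$,
\begin{equation}\label{key}
\Phi_C=T\,H(r)+O(r^{-2}),\qquad \Phi_B=6T\,H(r)+4a\kappa\,Y(r)+O(r^{-2}),
\end{equation}
uniformly for $0\le\ep\le\frac12$ and bounded $m\ge0$. Here $T$ is the full $d$-dimensional quantity (\ref{T}), and, with $\nu=3-3\ep/2$,
\begin{align}
H&=\int du\,\Delta_0^2=c_\ep^2\,\frac{\sqrt\pi\,\Gamma(\frac32-\ep)}{\Gamma(2-\ep)}\;r^{-3+2\ep},\\
Y&=\int du\,\Delta_0^3\Big(u^2-\frac{r^2}{d}\Big)
=c_\ep^3\,\frac{\sqrt\pi\,\Gamma(\nu-\frac12)}{\Gamma(\nu)}\Big[\frac1{3-3\ep}-\frac1{3-\ep}\Big]r^{-3+3\ep}.
\end{align}
Integration over a ball of radius $\rho$, with solid angle $2\pi^{d/2}/\Gamma(d/2)$, yields
\begin{equation}\label{ball}
\tmu^\ep\!\int_{r<\rho}\!d^dr\,H=\frac1{8\pi^2}\Big[\frac1\ep+\ln\mu\rho+\gamma\Big]+O(\ep),\qquad
\int_{r<\rho}\!d^dr\,Y=\frac{1}{384\pi^4}+O(\ep).
\end{equation}
Although $Y$ vanishes at $d=3$, it contributes, because its bracket $2\ep/9+O(\ep^2)$ multiplies the radial integral $\rho^{2\ep}/2\ep$.

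There is no difficulty at large $r$. The functions $F_C$ and $F_B$ decay exponentially even for $m=0$, because the lowest Dirichlet frequency is at least $\pi/a$. The proper-time representation gives $0\le\Delta\le\Delta_0$ and $0\le G_h\le G_h|_{m=0}$, and $\Delta^3\psi/\Delta_0^3$ is a bounded function of $mx$. The subtracted terms are thus bounded by multiples of their massless forms, which are powers falling at least as fast as $r^{-5+3\ep}$.

We may therefore let $\ep\to0$ by dominated convergence, both for $r>\rho$ and in the remainders of eq.~(\ref{key}). We then let $\rho\to0$, using $\int_\rho^\infty e^{-\mu r}dr/r=-\ln\mu\rho-\gamma+O(\rho)$. Up to terms that vanish with $\ep$,
\begin{equation}\label{poles}
\tmu^\ep\!\int d^dr\,\Phi_C=\frac{T}{8\pi^2\ep}+{\cal C},\qquad
\tmu^\ep\!\int d^dr\,\Phi_B=\frac{6T}{8\pi^2\ep}+{\cal B},
\end{equation}
where the finite parts are evaluated at $d=3$:
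\begin{equation}\label{CB}
{\cal C}=\int_0^\infty\!dr\Big[4\pi r^2\Phi_C-\frac{Te^{-\mu r}}{8\pi^2r}\Big],\qquad
{\cal B}=\int_0^\infty\!dr\Big[4\pi r^2\Phi_B-\frac{6Te^{-\mu r}}{8\pi^2r}\Big]+\frac{a\kappa}{96\pi^4}.
\end{equation}

The pole of eq.~(\ref{bare}) is $-\tmu^\ep\lambda^2N(N+2)(N+8)T/1152\pi^2\ep$. Inserting eq.~(\ref{lam}) in eq.~(\ref{T}) produces the same term with the opposite sign and the same $d$-dimensional $T$. The two cancel identically, and the second-order correction is
\begin{equation}\label{massive}
\boxed{\begin{aligned}
\E^{(2)}=-\frac{\lambda^2N(N+2)}{144}\bigg\{&\int_0^\infty\!dr\Big[4\pi r^2\big((N+2)\Phi_C+\Phi_B\big)-\frac{(N+8)T}{8\pi^2}\,\frac{e^{-\mu r}}{r}\Big]\\
&+\frac{m^3}{1024\pi^6}\sum_{j\ge1}\frac{K_3(2amj)}{j}\bigg\}.
\end{aligned}}
\end{equation}
Here $T$ is given by eq.~(\ref{T3}), and the integrand is bounded at $r=0$.

The slab functions in eq.~(\ref{massive}) are exponentially convergent mode sums. Equation (\ref{Pmodes}) gives
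\begin{equation}
p_k=\frac{(2a)^{1-k}}{(4\pi r)^k}\sum_{n_1+\dots+n_k=0}e^{-(\omega_{n_1}+\dots+\omega_{n_k})r}.
\end{equation}
For the chain we need the matrix elements of $g$ between the modes $\sqrt{2/a}\,\sin(\pi nz/a)$. They vanish for odd $n+n'$. For $n=j+l$ and $n'=j-l$, the matrix element of $P(r,2z)$ is $(e^{-\omega_lr}-e^{-\omega_jr})/8\pi ar$. Its limit as $r\to0$ is $(\omega_j-\omega_l)/8\pi a$, and so
\begin{equation}\label{FC}
F_C=\frac1{(4\pi r)^2}\sum_{j\ge1}\sum_{|l|<j}\Big[R_0\delta_{l0}-\frac{\omega_j-\omega_l}{8\pi a}\Big]^2e^{-(\omega_{j+l}+\omega_{j-l})r}.
\end{equation}

All our bounds are uniform in $m$. The limit $m\to0$ of eq.~(\ref{massive}) therefore exists and equals the massless result, to which we now turn.

\subsection{The Massless Case}

We set $a=\pi$ in intermediate steps, and define
\begin{equation}\label{X}
\ell=\ln\frac{\mu a}{2\pi},\qquad Z_k=\frac{\zeta'(-k)}{\zeta(-k)},\qquad
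X=2Z_1-Z_3-\frac{36\,\zeta(3)}{\pi^2}\simeq-1.05990 .
\end{equation}
The last term of $X$ equals $144\zeta'(-2)$.

For $m=0$ the terms subtracted from $4\pi r^2F_{C}$ and $4\pi r^2F_{B}$ are pure powers $r^{-k}$ with $k\ge3$. This allows us to use Mellin transforms. Suppose that $f$ decays exponentially, and that $f=f_{\rm pow}+b/r+O(1)$ at small $r$, where $f_{\rm pow}$ is a sum of such powers. Splitting the integral at any point shows that its continuation from large $s$ has the form $\int_0^\infty r^sf\,dr=b/s+b_0+O(s)$. Since $\int_0^\infty r^{s-1}e^{-\mu r}dr=1/s-\gamma-\ln\mu+O(s)$, it follows that
\begin{equation}\label{rule}
\int_0^\infty dr\Big[f-f_{\rm pow}-\frac{b\,e^{-\mu r}}r\Big]=b_0+b\,(\ln\mu+\gamma).
\end{equation}

For the chain, the bracket in eq.~(\ref{FC}) becomes $-(j-|l|-\delta_{l0}/6)/8\pi^2$, and the exponential no longer depends on $l$. The sum over $l$ gives
\begin{equation}
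4\pi r^2F_C=\frac1{256\pi^5}\sum_{j\ge1}\Big(\frac23j^3+\frac1{36}\Big)e^{-2jr}.
\end{equation}
The Mellin transform is
\begin{equation}
\frac{\Gamma(1+s)}{256\pi^5\,2^{1+s}}\Big[\frac23\zeta(s-2)+\frac{\zeta(1+s)}{36}\Big]=\frac1{18432\pi^5}\Big[\frac1s-\ln2+O(s)\Big].
\end{equation}
Its residue is $T/8\pi^2$, as eq.~(\ref{key}) requires. By eq.~(\ref{rule}),
\begin{equation}\label{C0}
{\cal C}=\frac{T}{8\pi^2}\,(\ell+\gamma).
\end{equation}

For the basketball, eq.~(\ref{Pmodes}) sums to $P=(8\pi^2r)^{-1}\sinh r/(\cosh r-\cos u)$. Put $c=\coth r$. By Laplace's integral for the Legendre polynomials, $(8\pi^2r)^kp_k/2\pi$ equals $1$, $c$, $(3c^2-1)/2$ and $(5c^3-3c)/2$ for $k=1,2,3,4$. Equation (\ref{FB}) then becomes
\begin{equation}\label{FB0}
4\pi r^2F_B=\frac{(c-1)^2(5c+4)}{1024\pi^5r^2}=\frac1{1024\pi^5r^2}\sum_{n\ge1}(20n^2-24n+4)\,e^{-2nr}.
\end{equation}
The Mellin transform is
\begin{multline}
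\frac{2^{1-s}\Gamma(s-1)}{1024\pi^5}\big[20\zeta(s-3)-24\zeta(s-2)+4\zeta(s-1)\big]\\
=\frac1{3072\pi^5}\Big[\frac1s+1-\gamma-\ln2+X+O(s)\Big],
\end{multline}
because the combination of zeta functions equals $-\frac16(1+sX)+O(s^2)$. The residue is $6T/8\pi^2$, again as required. From eq.~(\ref{kappa}), $\kappa=\pi^2/960a^4$, so the last term of ${\cal B}$ is $1/30$ of this residue. Thus
\begin{equation}\label{B0}
{\cal B}=\frac{6T}{8\pi^2}\Big(\ell+X+\frac{31}{30}\Big).
\end{equation}

Collecting the three orders and restoring $a$, we obtain
\begin{equation}\label{massless}
\boxed{\begin{aligned}
\E=-\frac{N\pi^2}{1440a^3}+\frac{N(N+2)\lambda}{55296\,a^3}\bigg\{1-\frac{\lambda}{48\pi^2}\Big[&(N+8)\ln\frac{\mu a}{2\pi}+(N+2)\gamma+\frac{31}5\\
&+12\frac{\zeta'(-1)}{\zeta(-1)}-6\frac{\zeta'(-3)}{\zeta(-3)}-\frac{216\,\zeta(3)}{\pi^2}\Big]\bigg\},
\end{aligned}}
\end{equation}
with an error of order $\lambda^3$. For a single real field this reads
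\begin{equation}
\E\simeq-\frac{\pi^2}{1440a^3}+\frac{\lambda}{18432a^3}\Big[1-\frac{3\lambda}{16\pi^2}\Big(\ln\frac{\mu a}{2\pi}+0.17469\Big)\Big].
\end{equation}
The first-order formula does not say at which scale $\lambda$ should be taken. We now see that it is accurate through second order if $\mu\simeq5.28/a$.

The finite constants can be checked in two ways. First, keeping only the term $ap_4$ in eq.~(\ref{FB}) must give the thermal basketball at temperature $1/2a$. This deletes $-24n$ from eq.~(\ref{FB0}), and hence $\zeta(3)$ from $X$. It also adds a pure power $r^{-2}$, whose finite part is zero, and by eq.~(\ref{d4}) it replaces $T$ with $aR_0^2$. With $\tmu^\ep R_0=[1+\ep(1+\ell+Z_1)+\dots]/48a^2$, our formulas give
\begin{equation}
\tmu^{3\ep}\!\int d^dr\,p_4=\frac1{16\pi^2}\Big(\frac1{48a^2}\Big)^2\Big[\frac{12}\ep+36\ell+48Z_1-12Z_3+\frac{182}5\Big]+O(\ep).
\end{equation}
This is eq.~(2.36) of \cite{AZ}, whose $\ep$ is half of ours. The agreement tests the contribution of $Y$ in particular.

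Second, the potential $-16\pi^2wg=w(1/\sin^2z-1/3)$ is of P\"oschl--Teller type. Its eigenvalues are $(n+q)^2-w/3$, with $n\ge1$ and $q(q+1)=w$. The zero-point energy is
\begin{equation}\label{alpha}
\frac{\alpha}{d}\sum_{n\ge1}\big[(n+q)^2-w/3\big]^{d/2},\qquad
\alpha=\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}=-\frac{\tmu^{-\ep}}{4\pi}\big[1+\ep(1+\ell)+\dots\big].
\end{equation}
Expand it in Hurwitz zeta functions. The $w^2$ terms from $\frac13\zeta(-3,1+q)$ and $-\frac w6\zeta(-1,1+q)$ are $-w^2/12$ and $+w^2/12$, and cancel. What remains at order $w^2$ is
\[
\frac{w^2}{72}\,\tmu^\ep\alpha\,(1-\ep)\zeta(1+\ep)=-\frac{w^2}{288\pi}\Big(\frac1\ep+\ell+\gamma\Big)+O(\ep).
\]
Its finite part equals $-\frac14(16\pi^2w)^2{\cal C}$, in agreement with eq.~(\ref{C0}).

\subsection{The Critical Case}

At the Wilson--Fisher fixed point the energy is $\E={\cal A}/a^{d}$, and ${\cal A}$ is the universal Casimir amplitude for two ordinary surfaces. To find it to order $\ep^2$ we need the lower loops away from $d=3$.

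For $m=0$ and $a=\pi$ we have $\E^{(0)}=N\alpha\zeta(-d)/d$, with $\alpha$ as in eq.~(\ref{alpha}). The expression $T=t(0)$ is analytic in $d$. Continued to $0<d<1$ it equals $\int_0^\pi g^2dz$, where $g=(\alpha/\pi)\sum_{n\ge1}n^{d-2}(1-\cos2nz)$. This gives the standard two-loop formula (see, e.g., \cite{BCF})
\begin{equation}
T=\frac{\alpha^2}{\pi}\Big[\zeta(2-d)^2+\frac12\zeta(4-2d)\Big].
\end{equation}
Put $\hat\lambda=\lambda/16\pi^2$. Expanding in $\ep$ and adding eqs.~(\ref{C0}) and (\ref{B0}), we find
\begin{equation}
\frac{\E}{\E^{(0)}}=1-\frac{5(N+2)}{12}\hat\lambda\Big\{1+\ep\Big(\ell+\frac23+X\Big)-\frac{\hat\lambda}3\Big[(N+8)\ell+(N+2)\gamma+\frac{31}5+6X\Big]\Big\},
\end{equation}
up to terms of third degree in $\hat\lambda$ and $\ep$. In minimal subtraction the fixed point is \cite{KS}
\[
\hat\lambda_*=\frac{3\ep}{N+8}+\frac{9(3N+14)\ep^2}{(N+8)^3}+O(\ep^3).
\]
On substitution $\ell$ drops out, as it must in a universal quantity, and
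\begin{equation}\label{amp}
\boxed{\begin{aligned}
{\cal A}&=-\frac{N\,\Gamma(2-\ep/2)\,\zeta(4-\ep)}{(4\pi)^{2-\ep/2}}\Big[1-\frac54\,\frac{N+2}{N+8}\big(\ep+k_N\ep^2\big)+O(\ep^3)\Big],\\
k_N&=\frac23-\frac{31}{5(N+8)}+\frac{3(3N+14)}{(N+8)^2}+\frac{N+2}{N+8}\,(X-\gamma).
\end{aligned}}
\end{equation}
The term of order $\ep$ is that of \cite{Symanzik,KD}. The table lists the new coefficient $k_N$, together with the values of ${\cal A}$ at $\ep=1$ when the free-field prefactor is left unexpanded.
\begin{center}
\begin{tabular}{c|c|c|c}
$N$ & $k_N$ & ${\cal A}$ to order $\ep$ & ${\cal A}$ to order $\ep^2$\\ \hline
1 & $+0.0617$ & $-0.0139$ & $-0.0133$\\
2 & $-0.0082$ & $-0.0239$ & $-0.0241$\\
3 & $-0.0709$ & $-0.0310$ & $-0.0339$
\end{tabular}
\end{center}
The last two columns are plain truncations of the series and carry no error estimate. The new term is small for the Ising, XY and Heisenberg classes. It is not small at large $N$, where $k_N\to-0.9704$.

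\section{On the Position Dependent Counterterms}

We now take $N=1$ and any $m\ge0$. The mass counterterm of \cite{MNG} is $-\frac\lambda2G(x,x)$. It differs from the first-order term of eq.~(\ref{mass}) by a potential $V(z)=-\frac\lambda2g(z)$, which depends on $a$. The first-order energy is then
\begin{equation}
\frac{\lambda T}8-\frac{\lambda T}4=-\frac{\lambda T}8 .
\end{equation}
This accounts for the sign reported there. (The massive result of \cite{MNG} has one further term, proportional to $\ln2+\frac12$, which arises from its treatment of the cutoffs.) Both prescriptions give a finite force at first order, but the second order distinguishes them.

Reference \cite{MNG} does not work out its counterterms at order $\lambda^2$. We consider the minimal continuation
\begin{equation}
V=-\frac\lambda2(1+\eta\lambda)\,g,
\end{equation}
with a constant $\eta$ to be determined. Finiteness of the four-point function requires the usual pole $\delta_\lambda=3\lambda^2/16\pi^2\ep$.

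In the self-energy at order $\lambda^2$, the insertion of $V$ cancels the inner tadpole. Two poles proportional to $g$ remain. One is $\frac12\delta_\lambda g$. The other comes from the sunset $-\lambda^2G^3/6$: its part $-\frac12\lambda^2g\Delta^2$ has the local pole $-\lambda^2g/16\pi^2\ep$, by eq.~(\ref{ball}). Their sum is $\lambda^2g/32\pi^2\ep$, so a finite two-point function requires
\begin{equation}
\eta=\frac1{16\pi^2\ep}+\text{finite}.
\end{equation}

In the vacuum energy the chain is now cancelled by the insertions of $V$. The remaining poles come from $\delta_\lambda T/8$, from $-\eta\lambda^2T/4$, and from the basketball in eq.~(\ref{poles}). In that order they give
\begin{equation}\label{obstruction}
\frac{\lambda^2T}{128\pi^2\ep}\,(3-2-2)=-\frac{\lambda^2T}{128\pi^2\ep}.
\end{equation}
For $m=0$ this is proportional to $a^{-3}$. For every $m$ it survives the box subtraction, and the finite parts of $\eta$ and $\delta_\lambda$ do not affect it. The force therefore diverges. The pole could be cancelled by a field-independent counterterm proportional to $\int V^2dz$. That counterterm depends on $a$, however, and its finite part would leave the second-order force undetermined by an arbitrary multiple of $\lambda^2\,dT/da$.

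\section{Conclusions}

We have extended the Dirichlet Casimir energy of $\phi^4$ theory in 3+1 dimensions from two loops to three, for any number of components and any mass. The massless result (\ref{massless}) is in closed form. The massive result (\ref{massive}) is a convergent integral, which we have not reduced to special functions, and it tends to the massless result as $m\to0$. The same calculation gives the critical amplitude (\ref{amp}) to order $\ep^2$.

The calculation rests on eq.~(\ref{key}). After the bulk and single-plate energies are removed and the mass is renormalized, the only divergence is a multiple of the first-order energy. The ordinary coupling counterterm removes it, and nothing more is needed at or between the plates. In contrast, the minimal continuation of the position dependent prescription leaves the pole (\ref{obstruction}).

\appendix
\section{Short-distance behavior of the three-loop integrands}

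Here we prove eq.~(\ref{key}). We fix $a$ and take $0<r\le a$. All constants implied by $O(\cdot)$ are uniform for $0\le\ep\le\frac12$ and bounded $m\ge0$.

We start from the representation $\Delta=\int_0^\infty d\tau\,(4\pi\tau)^{-2+\ep/2}e^{-m^2\tau-x^2/4\tau}$ and the inequality $1-e^{-m^2\tau}\le m\sqrt\tau$. For bounded $x$ they give
\begin{equation}\label{basic}
\partial^k\Delta=O(x^{-2-k}),\qquad \Delta-\Delta_0=O(x^{-1}).
\end{equation}
At large $x$ we have $\partial^k\Delta=O(x^{-3/2-k})$, so the tails $|u|>a$ of the integrals below are $O(1)$. The function $R$ is smooth for $|u|\le3a/2$, with $\tR=O(x^2)$ and $\partial_r\tR=O(r)$. Finally, $\int du\,x^{-k}=O(r^{1-k})$ for $k>1$. In particular,
\begin{equation}\label{hH}
h_1=O(r^{-1}),\qquad h_2=H+O(r^{-2}),\qquad \int_{-a}^a du\,\Delta^3\Big(u^2-\frac{r^2}d\Big)=Y+O(r^{-2}).
\end{equation}

\paragraph{The basketball.}
Expand $P^k=(\Delta+R)^k$. Use eq.~(\ref{Rexp}) in the term $4\Delta^3R$, and $R=R_0+O(x^2)$ in the terms containing $\Delta^2$. The omitted integrands are $O(x^{-2})$, so with eq.~(\ref{hH}),
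\begin{align}
\delta_4&=4R_0\sigma+4\kappa Y+6R_0^2h_2+O(r^{-2}),\label{d4}\\
\delta_3&=3R_0h_2+O(r^{-1}).
\end{align}
The $r$ derivative of $2\Delta\tR+\tR^2$ is $O(r/x^2)$, whose $u$ integral is bounded. Hence $t(r)=T+O(r)$, and eq.~(\ref{t}) gives
\begin{equation}
\delta_2=2T+2R_0h_1-2aR_0^2+O(r).
\end{equation}
Insert these three expansions in eq.~(\ref{PhiB}). The terms in $\sigma$ cancel, as do $\mp6R_0h_1h_2$ and $\pm6aR_0^2h_2$. Also $\delta_2^2=O(r^{-2})$. We are left with $\Phi_B=6Th_2+4a\kappa Y+O(r^{-2})$, which is the second half of eq.~(\ref{key}).

\paragraph{The chain.}
Put $u=z-z'$ and $v=z+z'$, so that $|u|\le v$ and $dz\,dz'=\frac12du\,dv$. By reflection in the midplane, $F_C$ is twice the integral over $v<a$. Thus $\Phi_C/2$ is that integral minus one half-space integral. We divide the domain into three regions.

\emph{(i) $|u|\ge a/2$.} Here $G$ and $G_h$ are smooth and vanish linearly when either point reaches a plate. This compensates the inverse-square growth of $g$ and $g_h$. Since $g_h$ is also integrable at infinity, both integrals are $O(1)$.

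\emph{(ii) $|u|<a/2$ and $v>a$.} Only the half-space integral has this region, and in it $z,z'>a/4$. We have $g_h(z)g_h(z')=g_h(v/2)^2+O(u^2v^{-3})$ and $G_h^2=\Delta(r,u)^2+O(x^{-2})$. The contribution to $\Phi_C/2$ is therefore
\begin{equation}\label{ii}
-h_2\int_{a/2}^\infty g_h^2\,dz+O(r^{-1}).
\end{equation}

\emph{(iii) $|u|<a/2$ and $v<a$.} Here $z,z'<3a/4$. We shall bound every error by a multiple of
\begin{equation}
\Xi=\frac1{(r^2+u^2)(r^2+v^2)},\qquad \int\!\!\int du\,dv\,\Xi\le\frac{\pi^2}{r^2}.
\end{equation}
Note that $\Xi$ is bounded below in this region. Integrating $d\Delta/d(x^2)=O(x^{-4})$ from $r^2+u^2$ to $r^2+v^2$, and using $v^2-u^2=4zz'$, gives the first of the bounds
\begin{equation}
G_h=O(zz'\,\Xi),\qquad G-G_h=O(zz'),\qquad g_h=O(z^{-2}),\qquad g-g_h=O(z^2).
\end{equation}
The second and fourth hold because $R$ is smooth and even in its second argument. The last two may be differentiated twice in $z$. It follows that $g(z)g(z')(G^2-G_h^2)=O(\Xi)$.

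It remains to integrate $WG_h^2$, where
\begin{equation}
W=g(z)g(z')-g_h(z)g_h(z')=O\Big(\frac{z^2}{z'^2}+\frac{z'^2}{z^2}\Big)=O\Big(\frac{v^4}{z^2z'^2}\Big).
\end{equation}
For $|u|\ge v/2$ we have $v^4\Xi\le4$, so $WG_h^2=O(v^4\Xi^2)=O(\Xi)$.

For $|u|<v/2$, both $z$ and $z'$ are comparable with $v$. There $W$ is bounded and even in $u$, and $\partial_u^2W=O(v^{-2})$. Hence
\[
W=W_0(v)+O(u^2/v^2),\qquad W_0=g(v/2)^2-g_h(v/2)^2 .
\]
The error contributes $O(u^2v^2\Xi^2)=O(\Xi)$ to $WG_h^2$. Moreover $G_h^2=\Delta(r,u)^2+O(\Xi)$, because $v\ge|u|$. The integrand is thus $W_0(v)\Delta(r,u)^2+O(\Xi)$.

We may now extend the $u$ integral of $W_0\Delta^2$ to the whole line. Indeed $\Delta(r,u)^2=O(\Xi)$ for $v/2\le|u|\le a$, and the tail beyond is $O(1)$. Region (iii) therefore contributes
\begin{equation}\label{iii}
h_2\int_0^{a/2}(g^2-g_h^2)\,dz+O(r^{-2}).
\end{equation}
Adding eqs.~(\ref{ii}) and (\ref{iii}) and comparing with eq.~(\ref{T}), we obtain $\Phi_C=Th_2+O(r^{-2})$. Together with eq.~(\ref{hH}), this completes the proof of eq.~(\ref{key}).

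\end{document}
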